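# Global Relativistic Elastodynamics in Expanding Space-Times

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

A solid differs from a fluid by its resistance to shear. This matters for the crust of a neutron star, and it may matter for the universe as a whole, because rigidity allows a medium to have negative pressure while its sound speeds remain real. Solids have therefore been proposed as dark energy [BuS] and as the source of inflation [Gr, ENW].

The relativistic theory of elasticity was developed by Carter and Quintana [CQ] and, as a Lagrangian field theory, by Beig and Schmidt [BeS]. In that framework Wernig-Pichler [WP] proved local well-posedness for unbounded media, with and without self-gravitation, and for finite bodies on ultra-static backgrounds. He left global existence and asymptotic behavior open. Andersson, Oliynyk and Schmidt [AOS] later extended the local theory to self-gravitating finite bodies, and LeFloch [LF] to media with cavities on Minkowski space.

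The known global results either are non-relativistic or assume symmetry. Sideris [Si] and Agemi [Ag] treat non-relativistic isotropic materials under a null condition. Jang and Leslie [JL] treat radial perturbations of expanding Newtonian balls, and Calogero and Heinzle [CH] treat spatially homogeneous elastic space-times. Future stability without symmetry is known for other matter models, among them scalar fields [Ri1, Ri2] and perfect fluids with $\Lambda>0$ [RS, Sp, HS, Ol, LW].

We prove what is, to our knowledge, the first global existence and non-linear stability theorem for the Einstein-elastic system without symmetry. It is built from:

- a body $\mathcal B$, which may be any closed oriented three-manifold, or $\mathbb R^3$;
- an energy density, possibly anisotropic and (on closed bodies) inhomogeneous, which scales like $n^{1+w}$ at low particle density $n$;
- the Legendre-Hadamard condition, which is the hyperbolicity assumption of the local theory.

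No null condition is needed. The results are as follows.

1. For $\Lambda>0$ and $-1<w\le 1/3$, data near an expanding reference state have a future geodesically complete development whose rescaled fields converge. Solids dominated by their rest mass, whose sound speeds tend to zero, are included.
2. For $\Lambda=0$ and $-1<w<-1/3$ the same holds if the reference state minimizes the energy under shear. Here the solid itself drives the expansion. The rescaled spatial metric converges, up to a diffeomorphism, to the one preferred by the material. Thus power-law solid inflation is non-linearly stable.
3. For $\Lambda>0$ and $w>1/3$ the reference state is unstable.

The range $w<0$ has no counterpart for fluids with $p=w\rho$, whose equations are then not hyperbolic.

The proof uses gauge source functions [FR] that produce damping, as in [Ri1]. It combines a crude high-order energy estimate with pointwise estimates by interpolation, a device taken from the study of big bang singularities [FRS]. The damped oscillator that governs the shear in case 2 is known from homogeneous models [CH, BMPR].

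Section 2 provides the analytic tools. Section 3 describes the materials and the rescaled variables. Section 4 treats the dynamics and contains the theorems. Section 5 lists open problems, and the appendix gives explicit materials.

## 2 Hyperbolic Systems

### 2.1 Basics

Let $(\mathcal B,G)$ be a closed oriented Riemannian three-manifold. It is parallelizable, so we can fix a global orthonormal frame $E_a$ and identify tensors with their components. In particular $G$ is the unit matrix $\mathbf 1$. For a word $D=E_{a_1}\cdots E_{a_k}$ we put $|D|=k$, and $\|U\|_{H^k}^2=\sum_{|D|\le k}\|DU\|_{L^2}^2$.

Constants $C$ do not depend on the order $k$, while constants $C_k$ may. Neither depends on the solution, on the initial time $s_0\geq0$, or on the small parameter $\varepsilon$ introduced below. We use the standard inequalities [Ta, Ch. 13]

$$\|U\|_{C^j}\le C_j\|U\|_{H^{j+2}},\qquad \|U\|_{H^j}\le C_k\|U\|_{L^2}^{1-j/k}\|U\|_{H^k}^{j/k},\tag{1}$$

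$$\|D_1U\cdots D_lU\|_{L^2}\le C_j\|U\|_{C^0}^{l-1}\|U\|_{H^j},\qquad j=\textstyle\sum|D_i|,\tag{2}$$

$$\|[D,A]U\|_{L^2}\le C_k\big(\|A\|_{C^1}\|U\|_{H^{k-1}}+\|A\|_{H^k}\|U\|_{C^0}\big),\qquad |D|=k.\tag{3}$$

### 2.2 Local existence

Consider a system $A^{\alpha\beta}\partial_\alpha\partial_\beta u=R$ whose coefficients are smooth in $(s,x,u,\partial u)$ and satisfy $(A^{\alpha\beta})^T=A^{\beta\alpha}$.

**Definition.** A state is *regular hyperbolic* if $A(ds,ds)<0$ and there is a vector $\mathbf u$ with $\mathbf u(s)=1$ such that $A(\xi,\xi)>0$ for all $\xi\ne0$ with $\xi(\mathbf u)=0$.

**Proposition 1.** *Smooth regular hyperbolic data have a unique smooth local solution. It extends beyond a finite time if $(u,\partial u)$ stays bounded in $H^3$ and stays in a compact set of regular hyperbolic states. On compact time intervals a regular hyperbolic solution depends continuously on its data in $H^{k+1}\times H^k$, $k\ge3$.*

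This is the theorem of Hughes, Kato and Marsden [HKM], applied in local coordinates adapted to $\mathbf u$ and patched together by the domain of dependence theorem [Ch]. See [WP, §2.2].

### 2.3 A growth estimate

**Definition.** A function of $(s,x,U)$ is *regular* if it is smooth, and bounded together with each of its derivatives, for large $s$ and small $|U|$.

Let $\eta=e^{-\kappa s}$ with $\kappa>0$, and $\omega=e^{-\kappa's}$ with $0\le\kappa'\le3$. Split $U=(U_1,U_2)$ and put $\mathsf WU=(U_1,\omega U_2)$. We consider a smooth solution of

$$\partial_sU=\eta\,\mathcal A^aE_aU+\mathcal F\tag{4}$$

with regular $\mathcal A^a$ and $\mathcal F$, on a time interval starting at $s_0$ on which

$$\|U\|_{C^0}\le\varepsilon,\qquad \eta\,(1+\|U\|_{C^1})\le\varepsilon.\tag{5}$$

We assume three things.

- **(S1)** The right-hand side for $U_1$ is an expression of type (4) in $U_1$ alone, plus $\omega$ times an expression of type (4) in $U$.
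- **(S2)** There is a regular symmetric matrix $\mathcal S$ such that each $\mathsf W\mathcal S\mathsf W\mathcal A^a$ is symmetric.
- **(S3)** For $|D|=k$ the solution satisfies
$$\int\langle\mathcal S\,\mathsf WDU,\mathsf WDU\rangle\ge C^{-1}\|\mathsf WDU\|_{L^2}^2-C_k\|\mathsf WU\|_{H^{k-1}}^2 .$$

**Lemma 1.** *There is $\lambda\ge1$, independent of $k$, with the following property. If $k\ge3$, $\varepsilon$ is small depending on $k$, and $\|U(s_0)\|_{H^k}\le C_ke^{s_0}$, then*

$$\|U(s)\|_{H^k}\le C_ke^{\lambda s}.\tag{6}$$

*If moreover $k\ge6\lambda/\kappa$, then*

$$\eta\,(1+\|U\|_{C^1})\le C_ke^{-\kappa s/2}.\tag{7}$$

To prove this, apply $\mathsf WD$ with $|D|=k$ to (4):

$$\partial_s(\mathsf WDU)=\eta\,\tilde{\mathcal A}^aE_a(\mathsf WDU)+\tilde{\mathcal F}\,\mathsf WDU+\mathsf WR_D .$$

Here $\tilde{\mathcal A}^a=\mathsf W\mathcal A^a\mathsf W^{-1}$ and $\tilde{\mathcal F}=(\mathsf W\partial_U\mathcal F+\partial_s\mathsf W)\mathsf W^{-1}$. Both are regular by (S1), and neither depends on $k$. The remainder is

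$$R_D=\eta\,[D,\mathcal A^aE_a]U+\big(D\mathcal F-\partial_U\mathcal F\,DU\big).$$

Each term in the last bracket is a bounded function times a product $D_1U\cdots D_lU$, in which either $l\ge2$ or the total order is less than $k$. So (2), (3) and (5) give

$$\|R_D\|_{L^2}\le C_k\big(\varepsilon\|U\|_{H^k}+\|U\|_{H^{k-1}}+1\big).$$

The part of $R_D$ that involves only $U_1$ obeys this bound with $U_1$ in place of $U$. By (S1), every other part of $\mathsf WR_D$ carries a factor $\omega$, and $\omega\|U\|_{H^j}\le\|\mathsf WU\|_{H^j}$. Hence $\mathsf WR_D$ obeys the bound with $\mathsf WU$ in place of $U$.

Put $\mathcal N^2=\sum_{|D|=k}\|\mathsf WDU\|_{L^2}^2$. By (1) and (5), $\|\mathsf WU\|_{H^{k-1}}\le\tau\mathcal N+C_{k,\tau}$ for every $\tau>0$. Choosing $\tau$ and $\varepsilon$ small depending on $k$, we obtain

$$\sum_{|D|=k}\|\mathsf WR_D\|_{L^2}^2\le\mathcal N^2+C_k .$$

The same interpolation and (S3) show that $\mathcal Q=\sum_{|D|=k}\int\langle\mathcal S\mathsf WDU,\mathsf WDU\rangle$ satisfies

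$$C^{-1}\mathcal N^2-C_k\le\mathcal Q\le C\mathcal N^2 .$$

Now differentiate $\mathcal Q$. The matrices $\mathcal S\tilde{\mathcal A}^a$ are symmetric by (S2), so the principal terms can be integrated by parts. By (4) and (5), both $\partial_s\mathcal S$ and $\eta E_a(\mathcal S\tilde{\mathcal A}^a)$ are bounded by $C$ along the solution. Therefore

$$\partial_s\mathcal Q\le C\mathcal N^2+C_k\le C\mathcal Q+C_k .$$

Gronwall's inequality and $\|U\|_{H^k}\le e^{3s}\|\mathsf WU\|_{H^k}$ give (6). Finally (1) gives $\|U\|_{C^1}\le C_ke^{3\lambda s/k}$, and (7) follows. ∎

## 3 Geometry and Kinematics

### 3.1 Basic setup

We use the space-time description of [BeS, WP], in units where $8\pi$ times Newton's constant is one. A configuration is a map $f$ from space-time to $\mathcal B$ whose strain $h^{AB}=g^{\mu\nu}f^A_{,\mu}f^B_{,\nu}$ is positive definite. The material is specified by a smooth energy density $\rho(X,h)$, $X\in\mathcal B$. This is the particle density times the stored energy.

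Subscripts $AB$ denote derivatives with respect to $h^{AB}$, and $\rho'$ is the matrix $(\rho_{AB})$. The field equations are the Euler-Lagrange equations of $\int\rho\,d\mathrm{vol}_g$ for $f$, together with

$$\mathrm{Ric}=T-\tfrac12(\operatorname{tr}T)\,g+\Lambda g,\qquad T_{\mu\nu}=2\rho_{AB}f^A_{,\mu}f^B_{,\nu}-\rho g_{\mu\nu}.\tag{8}$$

For every configuration, $\nabla^\mu T_{\mu\nu}$ equals the Euler-Lagrange expression contracted with $f^A_{,\nu}$ [WP, §4.1.1].

### 3.2 Reference state

**Definition.** The density $\rho$ is *asymptotically homogeneous with exponent* $w>-1$ if

$$r(s,X,h)=e^{3(1+w)s}\rho(X,e^{-2s}h)$$

is defined for large $s$ and $h$ near $\mathbf 1$, and converges to a smooth $r_\infty(X,h)$ in the following sense: for some $\delta>0$, $r-r_\infty$ and each of its $(X,h)$-derivatives are uniformly $O(e^{-\delta s})$.

Since $\partial_sr=3(1+w)r-2h^{AB}r_{AB}$, all derivatives of $r$ are bounded. Moreover $\partial_sr$ has a limit, which must be zero. Thus $r_\infty$ is homogeneous in $h$ of degree $\frac32(1+w)$.

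The Legendre-Hadamard form of a density at $h=\mathbf 1$ is

$$\mathrm{LH}[r](z,\xi)=2r_{AB}z^Az^B|\xi|^2+4r_{ACBD}z^A\xi^Cz^B\xi^D .$$

It is the second derivative of $r$ along the configuration gradients $\mathbf 1+\tau z\otimes\xi$. We write $\mathrm{LH}[r]>0$ if it is positive for all $X$ and all non-zero $z,\xi$.

**Definition.** A material is *admissible* if it is of one of the following types.

- **(a)** $\rho$ is asymptotically homogeneous, $r_\infty'(X,\mathbf 1)$ is positive definite, and $\mathrm{LH}[r_\infty]>0$.
- **(b)** $\rho=\rho_0(X)\sqrt{\det h}+\rho_1$ with $\rho_0>0$. Here $\rho_1$ is asymptotically homogeneous with exponent $w_1\in(0,2]$, and $\mathrm{LH}[r_{1,\infty}]>0$.

In type (b) the rest mass dominates. Then $w=0$, and $r_\infty'(X,\mathbf 1)$ is again positive definite. We treat both types at once by writing

$$r=r_0+\omega^2r_1.\tag{9}$$

In type (a), $r_0=0$ and $\omega=1$. In type (b), $r_0=\rho_0\sqrt{\det h}$ and $\omega=e^{-3w_1s/2}$. We take $\delta$ to be a convergence rate for both $r$ and $r_1$.

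**Assumption.** The material is admissible, and one of the following holds.

- **Case I.** $\Lambda>0$, normalized to $\Lambda=3$ by a choice of the unit of length. We put $q=0$.
- **Case II.** $\Lambda=0$ and $-1<w<-\frac13$. We put $q=\frac32(1+w)\in(0,1)$. For trace-free symmetric $S$,
$$r_\infty(X,e^S)=3+\tfrac12\langle S,\mathsf C(X)S\rangle+O(|S|^3)\quad\text{with }\mathsf C(X)>0.\tag{10}$$

Condition (10) says that $G$ is a non-degenerate minimum of the energy at fixed volume. The value $3$ can be arranged by a conformal change of $G$. In Case I the reference state may be strongly sheared, since $G$ is any metric for which the material is admissible.

The reference state is

$$\mathring g=-e^{2qs}ds^2+e^{2s}G,\qquad f(s,x)=x .$$

It expands exponentially in Case I, and like $t^{1/q}$ in proper time in Case II. It need not solve the field equations.

**Remark.** Suppose the stored energy is invariant under dilations and stress-free at $G$. Then $w=0$, and $\mathrm{LH}>0$ is exactly the condition that defines a natural configuration in [WP, §3.1.5].

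### 3.3 Rescaled variables

Put $\kappa=1-q$ and $\eta=e^{-\kappa s}$. We use the frame $e_0=\partial_s$, $e_a=\eta E_a$. Its commutators $[e_0,e_a]=-\kappa e_a$ and $[e_a,e_b]=\eta\,c^c_{ab}(x)e_c$ have regular coefficients.

We write the lapse as $N=e^{qs+y}$, the shift as $Y=b^ae_a$, and the induced metric as $e^{2s}\gamma$. Then $g(e_\alpha,e_\beta)=e^{2qs}m_{\alpha\beta}$, where

$$m_{00}=-e^{2y}+\gamma(b,b),\qquad m_{0a}=\gamma_{ac}b^c,\qquad m_{ac}=\gamma_{ac}.$$

The reference value of $m$ is $\mathring m=\operatorname{diag}(-1,1,1,1)$. The shape operator of the slices is $e^{-qs}K$, with

$$K=e^{-y}\big(\mathbf 1+\tfrac12\gamma^{-1}(\partial_s\gamma-\mathscr L_Y\gamma)\big).\tag{11}$$

We write the configuration as $f=\exp_x(\phi^aE_a)$ and put $p_\alpha=\eta^{-1}e_\alpha\phi$. The components of $F_\alpha=\eta^{-1}df(e_\alpha)$ are

$$F_0=Mp_0,\qquad F_a=Mp_a+L_a ,$$

where the matrices $M(x,\phi)$ and $L(x,\phi)$ are smooth and equal $\mathbf 1$ at $\phi=0$. Let $\mathsf F=(F^A_a)$ and $\Theta=M^{-1}\mathsf F$. The material flows along $\mathbf u=e_0+v^ae_a$, where $v$ is defined by $p_0=-\Theta v$.

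The derivative of $f$ along the unit normal is $e^{-s}V$, and the strain is $e^{-2s}\hat h$, where

$$V=-e^{-y}\mathsf F(v+b),\qquad \hat h=m^{\alpha\beta}F_\alpha\otimes F_\beta=\chi-V\otimes V,\qquad\chi=\mathsf F\gamma^{-1}\mathsf F^T.$$

From now on $r$ is evaluated at $(s,f,\hat h)$. Then

$$T(e_\alpha,e_\beta)=\Omega\,\big(2r_{AB}F^A_\alpha F^B_\beta-r\,m_{\alpha\beta}\big),\tag{12}$$

with $\Omega=e^{-3(1+w)s}$ in Case I and $\Omega=1$ in Case II. Our unknowns are

$$U_1=(m-\mathring m,\ e_\alpha m,\ v),\qquad U_2=(\phi,\ p_a).$$

## 4 Dynamics of Self-Gravitating Solids

### 4.1 Equations of motion

The matter action is $\int e^{(q-3w)s}\mathcal L\,ds\,d\mathrm{vol}_G$ with $\mathcal L=r\sqrt{-\det m}$. Variation of $\phi$ gives

$$e_\alpha\Big(\frac{\partial\mathcal L}{\partial p_\alpha}\Big)+(1-3w)P=\eta\Big(\frac{\partial\mathcal L}{\partial\phi}-(\operatorname{div}E_a)\frac{\partial\mathcal L}{\partial p_a}\Big),\tag{13}$$

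where

$$P=\frac{\partial\mathcal L}{\partial p_0}=-2\sqrt{\det\gamma}\;M^Tr'V.\tag{14}$$

For small $U$ and large $s$ the matrix $r'$ is uniformly positive definite, so $|P|$ and $|V|$ are comparable.

Let $\hat\nabla$ be the connection of $-ds^2+G$, with Christoffel symbols $\hat\Gamma$. We impose the gauge $\Xi=0$, where

$$\Xi^\mu=g^{\alpha\beta}(\Gamma^\mu_{\alpha\beta}-\hat\Gamma^\mu_{\alpha\beta})-N^{-2}\big[(3e^y-q+y)(\partial_s-Y)+(1+\kappa)Y\big]^\mu .$$

By the 3+1 decomposition of the contracted Christoffel symbols [FR], this gauge is equivalent to

$$\begin{aligned}(\partial_s-Y)y&=e^y(\operatorname{tr}K-3)-y,\\ \partial_sb-\hat\nabla_Yb&=-b+\eta e^{2y}\big(\gamma^{cd}(\Gamma[\gamma]-\Gamma[G])_{cd}-\operatorname{grad}_\gamma y\big).\end{aligned}\tag{15}$$

The reduced system consists of (13) and of (8) with $\mathrm{Ric}_{\mu\nu}$ replaced by $\mathrm{Ric}_{\mu\nu}-\nabla_{(\mu}\Xi_{\nu)}$.

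We identify the initial slice $s=s_0$ with the body, so that $f$ is the identity there.

**Definition.** An *initial data set* is a smooth triple $(\gamma_0,K_0,V_0)$, with $K_0$ symmetric with respect to $\gamma_0$, that satisfies the constraints

$$\begin{aligned}\eta^2R[\gamma_0]+(\operatorname{tr}K_0)^2-\operatorname{tr}K_0^2&=2\Lambda+2\Omega\,(r+2r_{AB}V_0^AV_0^B),\\ \operatorname{div}_{\gamma_0}K_0-d\operatorname{tr}K_0&=2\Omega\eta^{-1}r'V_0 .\end{aligned}\tag{16}$$

We set $y=0$, $b=0$ and $\phi=0$ initially, and determine $\partial_sm$ from (11) and (15). Then $\Xi$ vanishes initially, and so does $\nabla\Xi$ by (16). Equation (13) gives $\operatorname{div}T=0$. The Bianchi identity then yields $\Box\Xi_\mu+\mathrm{Ric}_\mu{}^\nu\Xi_\nu=0$, so $\Xi\equiv0$. As in [WP, §4.5], the solution of the reduced system therefore solves the full equations.

### 4.2 Hyperbolicity and coerciveness

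**Lemma 2.** *For small $|U|$ and large $s$ the reduced system is regular hyperbolic. Its solutions satisfy a system (4) with the properties (S1)–(S3).*

In the proof, $\simeq$ denotes equality up to a regular function.

*The metric.* By the Koszul formula, the connection coefficients of $g$ in the frame $e_\alpha$ are regular functions of $(s,x,m,e_\alpha m)$. The lowered frame components of the gauge source depend only on $m$. With $\pi_\alpha=e_\alpha m$, the reduced Einstein equations thus read $m^{\alpha\beta}e_\alpha\pi_\beta\simeq0$. In first order form,

$$\partial_sm=\pi_0,\qquad -m^{00}\partial_s\pi_0\simeq2m^{0a}e_a\pi_0+m^{ab}e_a\pi_b,\qquad\partial_s\pi_a=e_a\pi_0-\kappa\pi_a .$$

This block has the positive symmetrizer $\operatorname{diag}(1,-m^{00},m^{ab})$. The variable $U_2$ enters it only through (12), and $\Omega/\omega$ is regular. In type (b) this is where $w_1\le2$ is used. So (S1) holds for these rows.

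*The configuration.* We have $\partial_s\phi=-\eta\Theta v$ and $e_\alpha p_\beta\simeq e_\beta p_\alpha$. Differentiating $p_0=-v^ap_a-M^{-1}Lv$ gives $e_\alpha p_0+v^ae_\alpha p_a\simeq-\Theta e_\alpha v$. Hence

$$\mathbf u\,p_b\simeq-\Theta\,e_bv,\qquad \mathbf u^\alpha\mathbf u^\beta e_\alpha p_\beta\simeq-\Theta\,\mathbf uv.\tag{17}$$

The principal part of (13) is $(\partial^2\mathcal L/\partial p_\alpha\partial p_\beta)\,e_\alpha p_\beta$. We symmetrize its coefficient in $\alpha,\beta$, so that every block is a symmetric matrix, and expand it in the basis $(\mathbf u,e_a)$. Call its $\mathbf u\mathbf u$-component $-\mathsf a$. At $U=0$ we have $\mathsf a=2r'>0$.

The symmetrized Hessian of $\sqrt{\det\hat h}$ is proportional to $\mathbf u^\alpha\mathbf u^\beta$ [WP, §4.1.1]. By (9), the remaining components therefore have the form $\omega^2A^{0a}$ and $\omega^2A^{ab}$, with regular $A^{0a},A^{ab}$ computed from $r_1$.

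The term $r_0$ describes dust, for which $\operatorname{div}T$ is the density times the acceleration of the flow. Its contribution to (13) is thus a regular matrix times the geodesic expression $\mathbf uv-\mathcal G$. Here

$$\mathcal G^a=-(\Gamma^a_{\alpha\beta}-v^a\Gamma^0_{\alpha\beta})\mathbf u^\alpha\mathbf u^\beta$$

is formed with the frame connection coefficients and depends only on $(s,x,U_1)$. The contribution of $r_1$ carries the factor $\omega^2$. Using (17), we can therefore write (13) as

$$\mathsf a\Theta\,(\mathbf uv-\mathcal G)=\omega^2\big(2A^{0a}\Theta e_av-A^{ab}e_ap_b+\text{regular}\big).\tag{18}$$

This gives (S1) for $v$.

Multiply (18) by $\Theta^T$, and the first equation of (17) by $\omega^2A^{cb}$. The resulting system for $(v,p_b)$ is symmetric. So (S2) holds, and the blocks of $\mathcal S$ for $v$, $\phi$ and $p_a$ are $\Theta^T\mathsf a\Theta$, $\mathbf 1$ and $(A^{ab})$.

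*Coerciveness.* All blocks of $\mathcal S$ except the last are pointwise positive. The last differs by at most $C(\varepsilon+e^{-\delta s})$ from a fixed smooth field with symbol $\mathrm{LH}[r_{1,\infty}]>0$. This proves regular hyperbolicity, with the vector $\mathbf u$. It also gives Gårding's inequality on the closed manifold $\mathcal B$:

$$\int\langle A^{ab}E_a\psi,E_b\psi\rangle\ge C^{-1}\sum_a\|E_a\psi\|_{L^2}^2-C\|\psi\|_{L^2}^2 .$$

Take $\psi=D\phi$ with $|D|=k$. Since $p_a=E_a\phi$, both $\psi$ and $E_a\psi-Dp_a$ are bounded in $L^2$ by $C_k\|U_2\|_{H^{k-1}}$. Multiplying by $\omega^2$ gives (S3). ∎

### 4.3 Pointwise estimates

Let $k\ge6\lambda/\kappa$. We consider initial data sets with

$$\begin{aligned}\|\gamma_0-G\|_{C^0}+\|K_0-\mathbf 1\|_{C^0}+\|V_0\|_{C^0}&\le\varepsilon_0,\\ \|\gamma_0\|_{H^{k+1}}+\|K_0\|_{H^k}+\|V_0\|_{H^k}&\le e^{s_0}.\end{aligned}\tag{19}$$

Put

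$$\sigma_0=\min\{\kappa/2,\ \delta,\ 3(1+w)\},\qquad d=\varepsilon_0+C_ke^{-\sigma_0s_0}.$$

By (1), $\eta\|\gamma_0\|_{C^1}\le C_ke^{-\kappa s_0/2}$. Together with (2), (11) and (15) this gives

$$\|U(s_0)\|_{C^0}\le Cd,\qquad\|U(s_0)\|_{H^k}\le C_ke^{s_0}.$$

By Lemmas 1 and 2, the bounds (6) and (7) then hold as long as (5) does.

Write the symmetric part of $K-\mathbf 1$ as $\theta\mathbf 1+\Sigma$, and write $\chi-\mathbf 1=\beta\mathbf 1+S$, with $\Sigma$ and $S$ trace-free. Define

$$Z=(y,b,\theta,\Sigma)\ \text{ in Case I},\qquad Z=(y,b,\theta,\Sigma,\beta,S,P)\ \text{ in Case II}.$$

**Lemma 3.** *There is $\sigma_1\in(0,\sigma_0)$, independent of $k$, such that for small $\varepsilon$, and as long as (5) holds,*

$$|Z|\le Cd\,e^{-\sigma_1(s-s_0)},\qquad |U|\le C(d+|P|).\tag{20}$$

In the proof, $\doteq$ denotes equality up to a term bounded by $C_ke^{-\sigma_0s}$. By (7), $e_a$ applied to any regular function is $\doteq0$. From $\partial_s\phi=\eta p_0$, $\partial_sp_a=e_ap_0$, (13), (15) and (11) we obtain

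$$\partial_s\phi\doteq0,\qquad\partial_sp_a\doteq0,\qquad e_am\doteq0,\qquad\partial_sP\doteq-(1-3w)P,\tag{21}$$

$$\partial_sb\doteq-b,\qquad\partial_sy\doteq e^y(\operatorname{tr}K-3)-y,\qquad\partial_s\gamma\doteq2\gamma(e^yK-\mathbf 1).\tag{22}$$

The 3+1 evolution equation for the shape operator reads

$$(\partial_s-\mathscr L_Y)K=qK-e^y(\operatorname{tr}K)K+e^y\mathcal R+\eta^2\gamma^{-1}\big(\operatorname{Hess}_\gamma e^y-e^y\mathrm{Ric}[\gamma]\big),$$

where $\mathcal R^a{}_b=\gamma^{ac}\mathrm{Ric}(e_c,e_b)$. Second spatial derivatives occur only in the form $\eta^2E_aE_bm=e_a\pi_b$. Hence

$$\partial_sK\doteq qK-e^y(\operatorname{tr}K)K+e^y\mathcal R.\tag{23}$$

By (8) and (12),

$$\mathcal R=\Lambda\mathbf 1+\Omega\,\mathsf F^{-1}\big[2\chi r'+\big(r-\operatorname{tr}(\hat hr')\big)\mathbf 1\big]\mathsf F.\tag{24}$$

Let $\approx$ allow an additional error bounded by $C\varepsilon|Z|$. Since $\gamma(K-\mathbf 1)$ is symmetric, we have $K\approx(1+\theta)\mathbf 1+\Sigma$.

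*Case I.* Here $\mathcal R\doteq3\cdot\mathbf 1$, and therefore

$$\partial_s\theta\approx-6\theta,\qquad\partial_s\Sigma\approx-3\Sigma,\qquad\partial_sy\approx3\theta-y,\qquad\partial_sb\approx-b .$$

All eigenvalues of this linear system are negative.

*Case II.* We may replace $r$ by $r_\infty$. We may also replace $\hat h$ by $\chi$, since $|V|^2\le C\varepsilon|P|$.

For $\Psi=\beta\mathbf 1+S$, homogeneity and (10) give

$$r_\infty(e^\Psi)=e^{q\beta}\big(3+\tfrac12\langle S,\mathsf CS\rangle+O(|S|^3)\big).$$

In particular $r_\infty'(\mathbf 1)=q\mathbf 1$. It follows that the gradient of $\Psi\mapsto r_\infty(e^\Psi)$ equals $\chi r_\infty'(\chi)+O(|\Psi|^2)$. Thus

$$\chi r'\approx q(1+q\beta)\mathbf 1+\mathsf CS,\qquad r\approx3(1+q\beta),\qquad\operatorname{tr}(\hat hr')\approx qr .$$

The leading term of the bracket in (24) is $(3-q)\mathbf 1$ at every point of the body, and conjugation by $\mathsf F$ leaves it unchanged. In the linear terms we may replace $\mathsf F$ by $\mathbf 1$ and $\mathsf C(f)$ by $\mathsf C(x)$. So

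$$\mathcal R\approx(3-q)(1+q\beta)\mathbf 1+2\mathsf C(x)S .$$

Equations (21) and (22) also give $\partial_s\chi\doteq-2\mathsf F(e^yK-\mathbf 1)\gamma^{-1}\mathsf F^T$. The trace-free parts therefore satisfy

$$\partial_sS\approx-2\Sigma,\qquad\partial_s\Sigma\approx-(3-q)\Sigma+2\mathsf CS .$$

This is an oscillator with damping $3-q>0$ and stiffness $4\mathsf C>0$. The trace parts satisfy

$$\partial_s\beta\approx-2(\theta+y),\qquad\partial_sy\approx3\theta-y,\qquad\partial_s\theta\approx-(6-q)\theta-qy+q(3-q)\beta .$$

With $\zeta=\theta-q\beta/2$ these become

$$\partial_s\zeta\approx-2(3-q)\zeta,\qquad\partial_s\begin{pmatrix}\beta\\y\end{pmatrix}\approx\begin{pmatrix}-q&-2\\ \frac32q&-1\end{pmatrix}\begin{pmatrix}\beta\\y\end{pmatrix}+\begin{pmatrix}-2\\3\end{pmatrix}\zeta .$$

The matrix has trace $-1-q<0$ and determinant $4q>0$. The remaining components $b$ and $P$ have the eigenvalues $-1$ and $3w-1<0$.

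*Conclusion.* In both cases $\partial_sZ\approx\mathsf H(x)Z$, where $\mathsf H$ is continuous and has its spectrum in the open left half plane. The matrix $Q=\int_0^\infty e^{t\mathsf H^T}e^{t\mathsf H}dt$ is uniformly bounded and positive on $\mathcal B$, and $\mathsf H^TQ+Q\mathsf H=-\mathbf 1$. For small $\varepsilon$ we get

$$\partial_s\langle Z,QZ\rangle\le-\tfrac12|Z|^2+C_ke^{-2\sigma_0s}.$$

This yields the first inequality in (20).

Integrating (21) and (22) now bounds $\phi$, $p_a$ and $\gamma-G$ by $Cd$. The same equations bound $e_\alpha m$ by $Cd$. Finally $|v|\le C(|P|+|b|)$. ∎

### 4.4 Main result

**Theorem 1.** *Let the material be admissible. Assume Case I with $w\le\frac13$, or Case II. For every integer $j\ge1$ there are an integer $k$ and positive constants $\varepsilon_0,\sigma,s_*$ such that the following holds for every initial data set satisfying (19) at a time $s_0\ge s_*$.*

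1. *The Einstein-elastic system has a smooth solution on $[s_0,\infty)\times\mathcal B$ with these data. It is unique in the gauge of Section 4.1.*
2. *The space-time is future causally geodesically complete.*
3. *There are a metric $\gamma_\infty$, a diffeomorphism $f_\infty$ and a field $V_\infty$ such that*
$$(y,\ b,\ K,\ \gamma,\ f,\ V)\longrightarrow(0,\ 0,\ \mathbf 1,\ \gamma_\infty,\ f_\infty,\ V_\infty)$$
*in $C^j$, at the rate $e^{-\sigma s}$. If $w<\frac13$, then $V_\infty=0$.*
4. *In Case II, $\gamma_\infty=f_\infty^*G$.*

**Remark.** Smallness is required only in $C^0$. The derivatives of the data may be large.

We first fix the constants. Let $\sigma_2=\min\{\sigma_1,1-3w\}$ if $w<\frac13$, and $\sigma_2=\sigma_1$ if $w=\frac13$. Since $\lambda$ and $\sigma_2$ do not depend on $k$, we can choose

$$k\ge\max\{6\lambda/\kappa,\ 2(j+2)(\lambda+\sigma_2)/\sigma_2\}.$$

Then we choose $\varepsilon$ so small that Lemmas 1–3 apply.

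*Global existence.* Since $w\le\frac13$, (21) gives $|P|\le Cd$. Hence $|U|\le Cd$ by (20). Choose $\varepsilon_0$ small and $s_*$ large, so that $Cd\le\varepsilon/2$ and the right-hand side of (7) is at most $\varepsilon/2$. Then (5) holds initially. Wherever it holds, it holds with $\varepsilon/2$ in place of $\varepsilon$. By (6), Lemma 2 and Proposition 1, the solution exists and satisfies (5) for all $s\ge s_0$.

*Asymptotics.* By (20)–(22), $P$ and all components of $U$ other than $v$ converge uniformly at the rate $e^{-\sigma_2s}$. So does $v$, because (14) can be solved for $v$ near $U=0$.

For $s\le s'\le s+1$ we interpolate between this bound and (6). By (1) and the choice of $k$,

$$\|U(s')-U(s)\|_{H^{j+2}}=O(e^{-\sigma_2s/2}).$$

Summing over unit intervals gives convergence in $C^j$ with $\sigma=\sigma_2/2$. The map $f_\infty$ is $C^1$-close to the identity, hence a diffeomorphism. For $w<\frac13$ we have $P\to0$, and so $V_\infty=0$. In Case II we have $\chi\to\mathbf 1$, which says $\gamma_\infty=\mathsf F_\infty^T\mathsf F_\infty=f_\infty^*G$.

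*Completeness.* Causal curves satisfy $|dx/ds|\le C\eta$, so $s\to\infty$ along every future inextendible one. Write the tangent of a future-directed causal geodesic as $\mathcal E\mathbf n+z$. Here $\mathbf n$ is the unit normal, $z$ is tangent to the slice, and $|z|\le\mathcal E$. With affine parameter $\tau$,

$$\frac{ds}{d\tau}=\frac{\mathcal E}N,\qquad\frac{d\mathcal E}{d\tau}=-e^{-qs}g(Kz,z)-\mathcal E\,z(y).$$

Since $K$ is positive, $d\ln\mathcal E/ds\le C\eta\|y\|_{C^1}$. This is integrable by (7). Thus $\mathcal E$ is bounded, $d\tau/ds$ is bounded below by a positive constant, and $\tau\to\infty$. ∎

The late starting time is no restriction for the stability problem.

**Corollary 1.** *Let $(g,f)$ be a smooth regular hyperbolic solution on $[t_0,t_1]\times\mathcal B$. Suppose $f(t_1,\cdot)$ is a diffeomorphism that carries the data at $t_1$ to data satisfying (19) strictly, for some $s_0\geq s_*$. Then all smooth solutions of the constraints that are close to the data at $t_0$ in $H^{k+3}\times H^{k+2}$ have future complete developments, with the asymptotics of Theorem 1.*

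*In particular, under the assumptions of Theorem 1, every regular hyperbolic Friedmann solution $g=-dt^2+a(t)^2G$, $f=\mathrm{id}$, with $a$ increasing to infinity is future stable.*

For the proof, evolve the perturbed data in the wave map gauge relative to $g$. By Proposition 1 the solution reaches $t_1$ and remains close to $(g,f)$. Transporting its data to the body costs at most two derivatives, so (19) holds and Theorem 1 applies. The two solutions have the same data on the common slice. They can therefore be joined by the usual change of gauge.

For a Friedmann solution with spatial curvature $\mathcal K$ we have

$$3(\dot a/a)^2=\Lambda+\rho(a^{-2}\mathbf 1)-3\mathcal Ka^{-2}.$$

At $a=e^{s_0}$ its data are $\gamma_0=G$, $V_0=0$ and $K_0=e^{qs_0}(\dot a/a)\mathbf 1$. In both cases $K_0\to\mathbf 1$ as $s_0\to\infty$. ∎

### 4.5 Initial data and constraints

We now show that Theorem 1 has content on every closed oriented body.

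**Lemma 4.** *Let $\gamma_0$ be a smooth metric near $G$ without conformal Killing fields. In Case II assume $r_\infty(x,\gamma_0^{-1})=3$. Let $V_0$ be smooth and small in $C^0$, with $V_0=0$ unless we are in Case I with $w>-\frac23$. Let $\Sigma_0$ be a smooth transverse trace-free tensor that is small in $H^k$. Then for large $s_0$ the constraints (16) have a smooth solution $K_0$ with*

$$\|K_0-\mathbf 1\|_{H^k}\le C(k,\gamma_0)\|\Sigma_0\|_{H^k}+o(1)\qquad(s_0\to\infty).$$

We make the ansatz $K_0=\vartheta\mathbf 1+\Sigma_0+\mathbb LW$, where $\mathbb L$ is the conformal Killing operator of $\gamma_0$. The constraints become

$$\vartheta=\big(1+\psi+\tfrac16|\Sigma_0+\mathbb LW|^2\big)^{1/2},\qquad\operatorname{div}\mathbb LW-2\,d\vartheta=J,$$

where

$$6\psi=2\Lambda-6+2\Omega(r+2r_{AB}V_0^AV_0^B)-\eta^2R[\gamma_0],\qquad J=2\Omega\eta^{-1}r'V_0 .$$

The assumptions imply that $\psi$ and $J$ tend to zero in $C^\infty$ as $s_0\to\infty$.

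Insert the first equation into the second. At $(W,\psi,\Sigma_0)=0$, the linearization in $W$ is $\operatorname{div}\mathbb L:H^{k+1}\to H^{k-1}$. This operator is elliptic, formally self-adjoint and injective, hence an isomorphism. The implicit function theorem gives $W$ and the estimate. Elliptic regularity shows that $W$ is smooth. ∎

Metrics without conformal Killing fields are $C^\infty$-dense [BCS]. The normalization in Case II is reached by a conformal factor close to one. So data satisfying (19) exist for every material and every $(\mathcal B,G)$ in Theorem 1.

### 4.6 The threshold $w=1/3$

**Theorem 2.** *Assume Case I with an admissible material and $w>\frac13$. There are $k$ and positive constants $\varepsilon_0,\varepsilon_1,s_*$ with the following property. If an initial data set satisfies (19) with $s_0\ge s_*$ and $\|V_0\|_{C^0}\ge e^{-\sigma_0s_0/2}$, then its solution reaches $\|V\|_{C^0}\ge\varepsilon_1$ at a finite time. For large $s_0$ there are such data arbitrarily close to $(G,\mathbf 1,0)$.*

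Choose $k\ge6\lambda/\kappa$, and choose $\varepsilon$ as before. Choose the other constants so that (7) and (20) improve (5) whenever $|V|\le\varepsilon_1$.

Suppose $\|V\|_{C^0}$ stayed below $\varepsilon_1$. Then the solution would be global and would satisfy (21). This gives

$$|P(s,x)|\ge e^{(3w-1)(s-s_0)}\big(|P(s_0,x)|-C_ke^{-\sigma_0s_0}\big).$$

For large $s_0$ the bracket is positive at a maximum point of $|V_0|$. So $P$ is unbounded, which is a contradiction. The last assertion follows from Lemma 4. ∎

**Remark.** For fluids the same threshold was predicted by Rendall [Re]. See [FMO] for the behavior of fluids beyond it.

### 4.7 Unbounded setup

**Corollary 2.** *Theorem 1 also holds for $\mathcal B=\mathbb R^3$ with Euclidean $G$ and $\rho$ independent of $X$. Here the data have bounded derivatives of every order, and $H^k$ is replaced by the uniformly local norm $\sup_z\|\cdot\|_{H^k(B_1(z))}$.*

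The inequalities (1)–(3) hold on unit balls, and hence for these norms. Proposition 1 carries over by the domain of dependence theorem. Lemma 3 is pointwise, with constant $\mathsf H$. Only the energy in Lemma 1 has to be changed.

Let $\varphi_z$ be the translates of a fixed cutoff function that equals one on $B_1(0)$. Define $\mathcal Q_z$ by inserting $\varphi_z^2$ into $\mathcal Q$, and put

$$\mathcal N^2=\sup_z\sum_{|D|=k}\|\mathsf WDU\|^2_{L^2(B_1(z))}.$$

Integration by parts produces one new term, which is bounded by $C\eta\mathcal N^2$. Thus $\partial_s\mathcal Q_z\le C\mathcal N^2+C_k$. Gårding's inequality for $\varphi_zD\phi$ gives $\sup_z\mathcal Q_z\ge C^{-1}\mathcal N^2-C_k$. We integrate in $s$, take the supremum over $z$, and apply Gronwall's inequality. This gives (6), and the rest of the proof is unchanged. ∎

## 5 Summary, Conclusions and Outlook

### 5.1 Summary and conclusions

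Near an accelerating reference state, the local theory of self-gravitating elastic media in [WP, §4.5] extends to a global one. The solutions are future complete and their asymptotic form is known. The Legendre-Hadamard condition still suffices for hyperbolicity, and the material need have no symmetry.

The two cases end differently. For $\Lambda>0$ the shear of the material freezes in, and $w=\frac13$ is the exact limit of stability. For $\Lambda=0$ the elastic stress removes the shear, so that space takes on the geometry of the body.

### 5.2 Outlook and open problems

Our theorem needs an assumption on the equation of state at low density. It also needs more derivatives than the local theory, and we have not tried to optimize $k$.

The proof depends on the exponential decay of $\eta$. It does not cover $\Lambda=0$ with $w\ge-\frac13$. It also leaves open two global questions raised in [WP, §5.2]: elastic waves on Minkowski space, and finite bodies with a free boundary. For $w>\frac13$ we show that solutions leave the reference state, but we do not determine where they go.

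## Appendix: An Explicit Family of Materials

On any $(\mathcal B,G)$ put $n=\sqrt{\det h}$. For $w_1>-1$ define

$$\rho_1=3n^{1+w_1}\Big(1-\alpha+\alpha\,\frac{\operatorname{tr}h}{3n^{2/3}}\Big),\qquad\alpha=\tfrac32(1+w_1)c_T^2 .$$

This density is exactly homogeneous with exponent $w_1$, and $\rho_1'(\mathbf 1)=\frac32(1+w_1)\mathbf 1$.

Along $\mathbf 1+\tau z\otimes\xi$, with unit vectors $z$ and $\xi$, we have $n=1+\tau\,z\cdot\xi$ and $\operatorname{tr}h=3+2\tau\,z\cdot\xi+\tau^2$. Differentiating twice gives

$$\mathrm{LH}[\rho_1]=3(1+w_1)\big[c_T^2+(c_L^2-c_T^2)(z\cdot\xi)^2\big],\qquad c_L^2=w_1+\tfrac43c_T^2 .$$

So $c_T$ and $c_L$ are the speeds of shear and pressure waves. Both lie in $(0,1)$ if

$$\max\{0,-\tfrac34w_1\}<c_T^2<\min\{1,\tfrac34(1-w_1)\},$$

and this interval is non-empty whenever $|w_1|<1$. Condition (10) holds with $\mathsf C=\alpha$.

Now add a rest mass, $\rho=\rho_0n+\rho_1$ with $\rho_0>0$. The result is of type (a) for $w_1\le0$ and of type (b) for $0<w_1<1$. Theorem 1 therefore applies to these materials for all $|w_1|<1$ if $\Lambda>0$, and for $-1<w_1<-\frac13$ if $\Lambda=0$.

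## References

- [Ag] R. Agemi, Global existence of nonlinear elastic waves, Invent. Math. 142 (2000).
- [AOS] L. Andersson, T. A. Oliynyk, B. G. Schmidt, Dynamical compact elastic bodies in general relativity, Arch. Ration. Mech. Anal. 220 (2016).
- [BCS] R. Beig, P. T. Chruściel, R. Schoen, KIDs are non-generic, Ann. Henri Poincaré 6 (2005).
- [BeS] R. Beig, B. G. Schmidt, Relativistic elasticity, Class. Quantum Grav. 20 (2003).
- [BMPR] N. Bartolo, S. Matarrese, M. Peloso, A. Ricciardone, Anisotropy in solid inflation, arXiv:1306.4160.
- [BuS] M. Bucher, D. N. Spergel, Is the dark matter a solid?, Phys. Rev. D 60 (1999).
- [CH] S. Calogero, J. M. Heinzle, Dynamics of Bianchi type I elastic spacetimes, arXiv:0706.3823.
- [Ch] D. Christodoulou, *The Action Principle and Partial Differential Equations*, Princeton, 2000.
- [CQ] B. Carter, H. Quintana, Foundations of general relativistic high-pressure elasticity theory, Proc. R. Soc. Lond. A 331 (1972).
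- [ENW] S. Endlich, A. Nicolis, J. Wang, Solid inflation, JCAP 10 (2013).
- [FMO] G. Fournodavlos, E. Marshall, T. A. Oliynyk, Future stability of perfect fluids with extreme tilt, arXiv:2404.06789.
- [FR] H. Friedrich, A. D. Rendall, The Cauchy problem for the Einstein equations, Lect. Notes Phys. 540 (2000).
- [FRS] G. Fournodavlos, I. Rodnianski, J. Speck, Stable big bang formation for Einstein's equations: the complete sub-critical regime, J. Amer. Math. Soc. 36 (2023).
- [Gr] A. Gruzinov, Elastic inflation, Phys. Rev. D 70 (2004).
- [HKM] T. J. R. Hughes, T. Kato, J. E. Marsden, Well-posed quasi-linear second-order hyperbolic systems with applications to nonlinear elastodynamics and general relativity, Arch. Ration. Mech. Anal. 63 (1977).
- [HS] M. Hadžić, J. Speck, The global future stability of the FLRW solutions to the dust-Einstein system with a positive cosmological constant, arXiv:1309.3502.
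- [JL] J. Jang, T. M. Leslie, Stability of self-similar expansions for self-gravitating hyperelastic bodies, arXiv:2611.19102.
- [LF] P. G. LeFloch, A theory of nonlinear relativistic elastodynamics with shocks, cavitation, and rank loss, arXiv:2611.40066.
- [LW] C. Liu, C. Wei, Future stability of the FLRW spacetime for a large class of perfect fluids, arXiv:1810.11788.
- [Ol] T. A. Oliynyk, Future stability of the FLRW fluid solutions in the presence of a positive cosmological constant, Commun. Math. Phys. 346 (2016).
- [Re] A. D. Rendall, Asymptotics of solutions of the Einstein equations with positive cosmological constant, Ann. Henri Poincaré 5 (2004).
- [Ri1] H. Ringström, Future stability of the Einstein-non-linear scalar field system, Invent. Math. 173 (2008).
- [Ri2] H. Ringström, Power law inflation, Commun. Math. Phys. 290 (2009).
- [RS] I. Rodnianski, J. Speck, The nonlinear future stability of the FLRW family of solutions to the irrotational Euler-Einstein system with a positive cosmological constant, J. Eur. Math. Soc. 15 (2013).
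- [Si] T. C. Sideris, Nonresonance and global existence of prestressed nonlinear elastic waves, Ann. of Math. 151 (2000).
- [Sp] J. Speck, The nonlinear future stability of the FLRW family of solutions to the Euler-Einstein system with a positive cosmological constant, Selecta Math. 18 (2012).
- [Ta] M. E. Taylor, *Partial Differential Equations III*, Springer, 1996.
- [WP] M. Wernig-Pichler, *Relativistic Elastodynamics*, thesis, Universität Wien, arXiv:gr-qc/0605025.
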